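\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}

\title{The supercritical min-plus tree and scaling limits\\ of random hierarchical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Pemantle's min-plus binary tree when sums are more likely than minima. We prove that the mass at the root, divided by a pure exponential in the depth, converges almost surely to a positive limit. Up to a constant factor, this limit does not depend on the law of the initial masses. We obtain the same kind of limit theorem for the distance and the effective resistance in a general class of random hierarchical graphs, described by a condition on one polynomial. As a consequence, the supercritical series-parallel graph of Hambly and Jordan has a compact scaling limit, and its random walk converges to a diffusion.
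\end{abstract}

\section{Introduction and main results}

Fix $p\in(0,1)$. Mark each vertex of the infinite rooted binary tree independently, by $+$ with probability $p$ and by $\min$ otherwise. Put a unit mass on each vertex of generation $N$, and give every earlier vertex the sum or the minimum of the masses of its two children, according to its mark. Let $X_N$ be the mass of the root. Thus $X_0=1$ and
\begin{equation}\label{eq:minplus}
X_{N+1}=\begin{cases}X_N'+X_N''&\text{with probability }p,\\ \min(X_N',X_N'')&\text{with probability }1-p,\end{cases}
\end{equation}
where $X_N',X_N''$ are independent copies of $X_N$. The basic question is how $X_N$ grows.

Auffinger and Cable \cite{AC} found the limit law of $N^{-1/2}\log X_N$ at $p=1/2$, answering a question of Pemantle. For $p<1/2$, $X_N$ converges without normalization \cite{HJ,AC}. For $p>1/2$, as far as we know, $X_N$ has been determined only up to a factor $e^{o(N)}$. Our first theorem settles this case. Write $X_N^\tau$ for the mass of the root when the unit masses are replaced by independent copies of a random variable $\tau$.

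\begin{theorem}\label{thm:minplus}
Let $1/2<p<1$. There are a constant $\lambda\in(2p,1+p)$ and a random variable $W\in(0,\infty)$ such that
\[
\lim_{N\to\infty}\lambda^{-N}X_N=W
\]
almost surely, and exponentially fast in $L^q$ for every $q<\infty$. If $\tau\ge0$ and $0<\E\tau^r<\infty$ for some $r>\log(2p)/\log\lambda$, then $\lambda^{-N}X_N^\tau\to c(\tau)W$ almost surely, for a constant $c(\tau)\in(0,\infty)$.
\end{theorem}

The second statement answers question (d) of \cite{AC} for $p>1/2$. The exponent $\log(2p)/\log\lambda$ is less than $1$, and it cannot be lowered (Section \ref{sec:other}). The theorem also characterizes $\lambda$ and the law of $W$.

\begin{corollary}\label{cor:unique}
Let $1/2<p<1$, and let $\tau\ge0$ satisfy $0<\E\tau<\infty$. Then $X_1^\tau$ has the law of $\lambda'\tau$ if and only if $\lambda'=\lambda$ and $\tau$ has the law of a constant multiple of $W$.
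\end{corollary}

We derive these statements from a general theorem. A \emph{network} is a finite connected multigraph with two distinct terminals, in which every edge lies on a path. Here and below, \emph{path} means a self-avoiding path between the terminals. A \emph{rule} is a random network $\Gamma$ that takes finitely many values. Let $G_0$ be a single edge, and obtain $G_{N+1}$ from $G_N$ by replacing every edge with an independent copy of $\Gamma$ (edges are oriented arbitrarily for this purpose).

For a network $G$ with edge weights $x=(x_e)$, let $F_G(x)$ be either the \emph{distance} or the \emph{effective resistance} between the terminals. We treat both choices at once. Set $X_N=F_{G_N}(1,\dots,1)$. Set $X_N^\tau=F_{G_N}(x)$ when, given $G_N$, the weights are independent copies of $\tau$. The weights used for different $N$ may be coupled in any way. We have
\begin{equation}\label{eq:rec}
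X_{n+k}=F_{G_k}\big((X_n^{(e)})_{e\in G_k}\big),
\end{equation}
where the superscript $(e)$ refers to the graph that grows from the edge $e$. Given $G_k$, these graphs are independent and identically distributed. The \emph{series-parallel graph} of Hambly and Jordan \cite{HJ} is the case where $\Gamma$ is two edges in series with probability $p$, and two edges in parallel otherwise. Its distance is the process \eqref{eq:minplus}.

Let $\phi(u)$ be the probability that the terminals of $\Gamma$ stay connected when each edge is kept independently with probability $u$. This is a strictly increasing polynomial on $[0,1]$ that fixes $0$ and $1$. Call an edge a \emph{shortcut} if it joins the terminals, and a \emph{bridge} if its removal separates them. Then
\[
a:=\phi'(0)=\E\,\#\{\text{shortcuts of }\Gamma\},\qquad b:=\phi'(1)=\E\,\#\{\text{bridges of }\Gamma\}.
\]
Our hypothesis on the rule is
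\begin{equation}\label{H}\tag{H}
a\ne1,\qquad b\neq1,\qquad \phi'(u)>1\ \text{ at every fixed point $u\in(0,1)$ of $\phi$.}
\end{equation}
The series-parallel graph has $\phi(u)=u-(2p-1)u(1-u)$, so it satisfies \eqref{H} exactly when $p\ne1/2$. Let $\ell$ and $\ell'$ be the smallest and largest possible graph distances between the terminals of $\Gamma$.

\begin{theorem}\label{thm:general}
Assume \eqref{H}, and let $X_N$ be the distance or the resistance.
\begin{enumerate}[(i)]
\item There is a constant $\lambda>0$ such that $\lambda^{-N}X_N$ converges almost surely to a limit $W\in(0,\infty)$.
\end{enumerate}
For the resistance, and for the distance when $\lambda\neq\ell$, the following also hold.
\begin{enumerate}[(i)]\setcounter{enumi}{1}
\item $\|\log(\lambda^{-N}X_N)-\log W\|_2\le C\rho^N$ for some $C<\infty$ and $\rho<1$.
\item Let $\tau>0$ satisfy $\E[\tau^{r}+\tau^{-r'}]<\infty$ for some $r,r'>0$ with $b<\lambda^{r}$ and $a<\lambda^{-r'}$. Then $\lambda^{-N}X_N^\tau\to c(\tau)W$ almost surely, for a constant $c(\tau)\in(0,\infty)$.
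\end{enumerate}
\end{theorem}

When $\Gamma$ is a path of random length, $X_N$ is a Galton--Watson process, so this is a nonlinear version of the Kesten--Stigum theorem. The last condition in \eqref{H} is used only to prove that $\log X_N$, centered at its median, is tight. Hence, for any rule with $a\ne1$ and $b\ne1$, statement (i) is equivalent to this tightness. Section \ref{sec:other} gives rules for which it fails.

Theorem \ref{thm:general} leads to a limit for the whole graph. Let $M$ be the mean number of edges of $\Gamma$, and let $o$ be a terminal. Equip the vertex set $\cV_N$ of $G_N$ with the measure $\mu_N(\{x\})=\deg(x)/(2M^N)$. Let $d_N$ be $\lambda^{-N}$ times the graph metric or the resistance metric, according to the choice of $F$.

\begin{theorem}\label{thm:space}
Assume \eqref{H} and $\lambda>1$. Almost surely, $(\cV_N,d_N,\mu_N,o)$ converges in the pointed Gromov--Hausdorff--Prokhorov topology to a compact space $(\cG,d,\mu,o)$ of Hausdorff dimension $\log M/\log\lambda$. In the resistance case, for almost every realization of the graphs, the continuous-time simple random walk on $G_N$, started at $o$ and jumping at rate $2(M\lambda)^N$, converges in law to a diffusion on $\cG$.
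\end{theorem}

This applies to both metrics on the series-parallel graph for every $p>1/2$, with $M=2$.

The idea of the proof is to compare $X_{N+1}$ with $X_N$ on the same graph. By \eqref{eq:rec}, $X_{N+1}=X_N^\tau$ with $\tau=X_1$. We move the weights continuously from $1$ to $\tau$. The logarithmic derivative $D_n$ along this deformation satisfies
\[
D_{n+1}=\sum_{e\in\Gamma}\pi_eD_n^{(e)},\qquad \pi_e\ge0,\qquad\sum_e\pi_e=1 .
\]
An average of independent copies should have a smaller variance. The obstacle is that the coefficients $\pi_e$ are correlated with the variables they multiply. We remove it by computing the variance under a tilted law. For the distance, this is the law of the subgraph that contains a uniform point of the geodesic. The tilted variance decreases at each step by an explicit amount, and we deduce that $X_{N+1}/X_N$ is exponentially close to a constant. No smoothness of the law of $X_N$ is needed.

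We close the section with earlier work. Hambly and Jordan \cite{HJ} located the transition of the series-parallel graph at $p=1/2$ and proved exponential bounds away from it. Chen, Derrida, Duquesne and Shi \cite{CDDS} showed that the exponential growth rate of the mean distance is asymptotic to $\pi\sqrt{(p-1/2)/6}$ as $p\downarrow1/2$. Ding, He, Liang and Zheng \cite{DHLZ} recently proved the existence of the logarithmic speeds $\lim N^{-1}\log X_N$ of the distance and the resistance. The critical resistance was determined by Morfe \cite{Mo} and by Chen, Duquesne and Shi \cite{CDS}. Morfe also treated general initial masses at $p=1/2$, and suggested studying $p\ne1/2$ as a travelling wave problem.

For a deterministic rule with random weights, laws of large numbers are known; see Wehr \cite{We}. Khristoforov, Kleptsyn and Triestino \cite{KKT} constructed limit metrics on hierarchical graphs whose lengths are multiplied at each step by non-atomic random factors. The polynomial $\phi$ also plays a central role in their work. The results closest to Theorems \ref{thm:general} and \ref{thm:space} are those of Neroli \cite{N1,N3} on critical percolation clusters of hierarchical lattices, which answer a question of Hambly and Kumagai \cite{HK}. They include the convergence of normalized resistances and the construction of a limiting resistance form. The backbones of those clusters come from rules that satisfy \eqref{H}, and there our results overlap with Neroli's. Such rules have no shortcuts, so they do not include the series-parallel graph.

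We borrow three standard devices. The comparison of two consecutive generations in Section \ref{sec:tight} is in the spirit of Dekking and Host \cite{DH}. Lemma \ref{lem:paths} is a path count of the kind used by Kesten \cite{Ke}. The combination of a Lyapunov function with a local Poincar\'e inequality is familiar from Markov processes \cite{BCG}.

\section{Tightness and moment bounds}\label{sec:tight}

The first aim of this section is the following statement.

\begin{proposition}\label{prop:tight}
Under \eqref{H}, the variables $\log X_n$, centered at their medians, are tight.
\end{proposition}

We begin with elementary facts. The function $F_G$ is nondecreasing, concave and homogeneous of degree one. In particular,
\begin{equation}\label{eq:lip}
|\log F_G(x)-\log F_G(y)|\le\max_e|\log x_e-\log y_e| .
\end{equation}
For the resistance, $1/F_G$ is also a concave function of the conductances $1/x_e$. For both choices, $F_G$ is at most the sum of $x_e$ along any path, and $1/F_G$ is at most the sum of $1/x_e$ over any cut.

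Write $F=F_\Gamma$, and let $K\ge2$ bound the number of edges of $\Gamma$. With $B(x)=\min_\gamma\max_{e\in\gamma}x_e$, where $\gamma$ ranges over paths, we get
\begin{equation}\label{eq:bottle}
B(x)/K\le F(x)\le KB(x).
\end{equation}
An edge that is not a bridge is avoided by some path, and an edge that is not a shortcut is avoided by some cut. Hence, for every edge $e$,
\begin{equation}\label{eq:oneedge}
F(x)\le x_e\ind_{\{e\text{ bridge}\}}+K\max_{f\ne e}x_f,\qquad
\frac1{F(x)}\le \frac{\ind_{\{e\text{ shortcut}\}}}{x_e}+K\max_{f\ne e}\frac1{x_f},
\end{equation}
where an empty maximum is $0$. Since $1/K\le X_1\le K$, \eqref{eq:rec} gives
\begin{equation}\label{eq:step}
1/K\le X_{n+1}/X_n\le K.
\end{equation}
Finally, the numbers of shortcuts and of bridges of $G_n$ are Galton--Watson processes with means $a$ and $b$.

\begin{proof}[Proof of Proposition \ref{prop:tight}]
Let $Q_n(u)=\inf\{x:\P(X_n\le x)\ge u\}$. The variable $B((X_n^{(e)})_{e\in\Gamma})$ has distribution function $\phi(\P(X_n\le x))$. By \eqref{eq:bottle}, $Q_{n+1}(\phi(u))$ is therefore within a factor $K$ of $Q_n(u)$. Combining this with \eqref{eq:step},
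\[
K^{-2}\le Q_n(\phi(u))/Q_n(u)\le K^2 .
\]
If $[u,v]\subset(0,1)$ contains no fixed point, finitely many iterations of $\phi$ carry one endpoint past the other. Thus
\begin{equation}\label{eq:quant}
\sup_nQ_n(v)/Q_n(u)<\infty .
\end{equation}
This finishes the proof if $\phi$ has no fixed point in $(0,1)$. Otherwise \eqref{H} allows only one, say $u_c$, and it suffices to prove \eqref{eq:quant} for one pair $u<u_c<v$.

Give the edges of $G_k$ independent uniform labels $U_e\in(0,1)$, and call $e$ open if $U_e<u_c$. Call an edge of $G_j$, $j<k$, open if its endpoints are joined by its open descendants in $G_k$. At every level, an edge is open with probability $u_c$. An edge of $G_k$ is pivotal for the connection of the terminals exactly when it and all its ancestors are pivotal in their own copies of $\Gamma$. In that case they all have the same state as the edge of $G_0$. Given this state, the number of pivotal edges is the $k$th generation of a Galton--Watson process. By Russo's formula, its mean offspring number is $\phi'(u_c)>1$ for either state.

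Both processes tend to infinity with positive probability, and the labels are independent given the states. So we can choose $\eta>0$, and then $k$, such that each of the following events has probability more than $2\eta$:
\begin{align*}
E_-&=\{\text{the terminals are connected, and at least $8$ pivotal edges have }U_e>u_c-\eta\},\\
E_+&=\{\text{the terminals are not connected, and some pivotal edge has }U_e<u_c+\eta\}.
\end{align*}
Put $Q_n^\pm=Q_n(u_c\pm\eta)$ and $Y_n=F_{G_k}((Q_n(U_e))_e)$. Then $Y_n$ has the law of $X_{n+k}$.

Suppose that $Q_n^+/Q_n^-\to\infty$ along a subsequence, and fix $G_k$ and the labels. By \eqref{eq:quant}, the open weights are of order $Q_n^-$ and the closed weights are of order $Q_n^+$. Far along the subsequence we thus have $Y_n\ge4Q_n^-$ if the terminals are not connected. The same holds on $E_-$, where the conductance is at most $1/(8Q_n^-)+O(1/Q_n^+)$. Similarly, $Y_n\le2Q_n^+$ if the terminals are connected or if $E_+$ occurs. By Fatou's lemma, eventually
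\[
\P(Y_n<4Q_n^-)<u_c-\eta,\qquad \P(Y_n\le 2Q_n^+)>u_c+\eta,
\]
and so $Q_{n+k}^-\ge4Q_n^-$ and $Q_{n+k}^+\le2Q_n^+$.

It follows that whenever $Q_n^+/Q_n^-$ exceeds a fixed constant, it is at least halved after $k$ steps. By \eqref{eq:step}, it never grows by more than a factor $K^{2k}$ in $k$ steps. Hence it is bounded.
\end{proof}

\subsection{Choice of the normalization}

A \emph{normalization} is a sequence $(m_n)$ with $m_0=1$ and $\lambda_n:=m_{n+1}/m_n\in[1/K,K]$. Given one, we call an exponent $r$ \emph{admissible} if
\[
r>0\ \text{ and }\ \sup_nb\lambda_n^{-r}<1,\qquad\text{or}\qquad r<0\ \text{ and }\ \sup_na\lambda_n^{-r}<1 .
\]
If $b<1$, every small positive exponent is admissible. If $a<1$, so is every negative exponent close to $0$.

Let $r$ be admissible. Write $\chi_e$ for the indicator that $e$ is a bridge if $r>0$, and that $e$ is a shortcut if $r<0$. By \eqref{eq:oneedge}, for each $\delta>0$ and each edge $e$,
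\begin{equation}\label{eq:power}
F(x)^r\le(1+\delta)\chi_ex_e^r+C_\delta\max_{f\ne e}x_f^r .
\end{equation}

\begin{lemma}\label{lem:moments}
For each admissible $r$ there are $\varepsilon,C>0$ with the following property. Let $\tau>0$ and $Z_n=X_n^\tau/m_n$. If $\P(Z_n^r>L)\le\varepsilon$ for all $n<N$, then $\E Z_n^r\le\E\tau^r+CL$ for all $n\le N$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:power} with a small $\delta$ to the edge that maximizes $x_e^r$. With $Z_n'$ an independent copy of $Z_n$, we obtain, for some $\theta<1$ and $C'$,
\[
\E Z_{n+1}^r\le\theta\,\E Z_n^r+C'\,\E\min\big(Z_n^r,(Z_n')^r\big)\le(\theta+C'\varepsilon)\E Z_n^r+C'L .
\]
Choose $\varepsilon$ with $\theta+C'\varepsilon<1$ and iterate.
\end{proof}

\begin{lemma}\label{lem:paths}
Let $a<1$ and $\vartheta=(1+a)/2$, and let $z>0$ be small enough. Give the edges of $G_k$ independent nonnegative weights with $\P(x_e<\varepsilon)\le z^2/4$. With probability at least $1-z\vartheta^k$, every path $\gamma$ has total weight at least $\varepsilon|\gamma|/2$. Moreover, the distance satisfies $\E z^{X_k}\le z\vartheta^k$.
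\end{lemma}

\begin{proof}
Let $g(z)=\E\sum_\gamma z^{|\gamma|}=az+O(z^2)$, where the sum is over the paths of $\Gamma$. The same expectation for $G_k$ is the $k$th iterate of $g$, which is at most $z\vartheta^k$ for small $z$. This gives the second claim. For the first, note that the probability that at least half the edges of a given path $\gamma$ have weight below $\varepsilon$ is at most $2^{|\gamma|}(z^2/4)^{|\gamma|/2}=z^{|\gamma|}$.
\end{proof}

\begin{proposition}\label{prop:norm}
Under \eqref{H}, one of the following holds.
\begin{enumerate}[(a)]
\item $X_n$ is the distance, and $\ell^{-n}X_n$ increases almost surely to a finite limit.
\item There are a normalization and admissible exponents $r_-<0<r_+$ such that $Z_n=X_n/m_n$ satisfies $\sup_n\E[Z_n^{2r_+}+Z_n^{2r_-}]<\infty$. If $X_n$ is the distance, then $m_n=\lambda^n$ with $\ell<\lambda<\ell'$.
\end{enumerate}
\end{proposition}

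\begin{proof}
Consider first the resistance. If $a<1$ and $b<1$, take $m_n=Q_n(1/2)$. If $b>1$, take $m_n=\E X_n$. Then $\lambda_n\ge b$, because $F$ is at least the total weight of the bridges, so every $r>1$ is admissible. Markov's inequality and Lemma \ref{lem:moments} show that $\E Z_n^2$ is bounded. Hence $\P(Z_n\ge1/2)$ and $\P(Z_n\le 2)$ are bounded below, and $\log Z_n$ is tight by Proposition \ref{prop:tight}. If $a>1$, take $m_n=1/\E[1/X_n]$ and argue in the same way with conductances and shortcuts. The last two cases exclude each other, since the two normalizations would be comparable, while one is at least $b^n$ and the other at most $a^{-n}$. In each case $\log Z_n$ is tight, and we can choose $r_\pm$ so that $r_\pm$ and $2r_\pm$ are admissible. Lemma \ref{lem:moments} gives (b).

Now consider the distance. By \eqref{eq:rec}, $\ell^{-n}X_n$ is nondecreasing. If $a>1$, then $\ell=1$, and with positive probability $X_n=1$ for all $n$. By Proposition \ref{prop:tight}, $X_n$ is tight, and (a) holds.

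Let $a<1$, and start with $m_n=\E X_n$. Since $\lambda_n\ge\max(1,b)$ and $b\ne1$, every $r>1$ is admissible. As before, $\E Z_n^2$ is bounded and $\log Z_n$ is tight. Concavity and \eqref{eq:rec} give $m_{n+k}\le m_nm_k$. For a reverse bound, fix a small $z$ with $z\sup_k\E Z_k^2\le1/4$, and then $\varepsilon$ with $\sup_n\P(Z_n<\varepsilon)\le z^2/4$. By Lemma \ref{lem:paths}, $X_{n+k}\ge\varepsilon m_nX_k/2$ outside an event of probability at most $z$. By Cauchy--Schwarz, this event carries at most half of $\E X_k$. Thus $m_{n+k}\ge\varepsilon m_nm_k/4$.

Fekete's lemma now yields $\lambda$ with $\lambda^n\le\E X_n\le4\lambda^n/\varepsilon$. We have $\lambda\ge\max(\ell,b)$, and $\lambda>1$ because $\E X_n\to\infty$ by Lemma \ref{lem:paths}. If $\lambda=\ell$, then (a) holds by monotone convergence. Otherwise $\ell<\lambda\le\E X_1$, so $X_1$ is not constant and $\lambda<\ell'$. Replace $m_n$ by $\lambda^n$ and apply Lemma \ref{lem:moments} to get (b).
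\end{proof}

\section{Upper bound for the variance}\label{sec:var}

Fix a normalization and admissible exponents $r_-<0<r_+$. In the case of the distance, assume that $m_n=\lambda^n$ with $\ell<\lambda<\ell'$. Set
\[
V(x)=x^{r_+}+x^{r_-}\ge1,\qquad I_L=[1/L,L].
\]
Given $\tau>0$ and $t\in[0,1]$, let $X_n(t)$ be the value of $F_{G_n}$ at the weights $\tau_e^t$, where the $\tau_e$ are independent copies of $\tau$. Thus $X_n(0)=X_n$ and $X_n(1)=X_n^\tau$. This section proves our main estimate.

\begin{proposition}\label{prop:main}
Suppose that, for some $\kappa>0$ and $A<\infty$,
\begin{equation}\label{eq:apriori}
\E\, V(X_n(t)/m_n)^{1+\kappa}\le A\qquad\text{for all }n\ge0\text{ and }t\in[0,1].
\end{equation}
Then there are constants $c(\tau)>0$, $C$ and $\rho<1$ such that
\[
\big\|\log(X_N^\tau/X_N)-\log c(\tau)\big\|_2\le C\rho^N .
\]
\end{proposition}

We first set up the tilted laws. Let $\pi_e(x)=x_e\partial_eF(x)/F(x)$. For the distance, we order the paths of each network once and for all, and let $\partial_eF(x)$ be the indicator that $e$ lies on the first shortest path. In both cases $\pi_e\ge0$, $\sum_e\pi_e=1$, $\pi_e$ is invariant under scaling, and $\partial_eF$ is nonincreasing in $x_e$. Define
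\begin{equation}\label{eq:D}
D_0(t)=\log\tau,\qquad D_{n+1}(t)=\sum_{e\in\Gamma}\pi_e\big((X_n^{(f)}(t))_{f\in\Gamma}\big)\,D_n^{(e)}(t).
\end{equation}
For a fixed graph and fixed weights, the finitely many values in the recursion for $X_N(t)$ are Lipschitz in $t$. Wherever they are all differentiable, $D_N(t)$ is the derivative of $\log X_N(t)$. This includes ties between paths, since the distance touches the length of the selected path from below. Therefore
\begin{equation}\label{eq:integral}
\log X_N(t)-\log X_N=\int_0^tD_N(s)\,ds .
\end{equation}

Fix $t$ and $N$, and write $Z_n=X_n(t)/m_n$ and $D_n=D_n(t)$. Let $\mathbf Z^{e,x}$ be the vector $(Z_n^{(f)})_{f\in\Gamma}$ with coordinate $e$ replaced by $x$, and put
\[
\cL_nw(x)=\E\sum_{e\in\Gamma}\pi_e(\mathbf Z^{e,x})\,w\big(F(\mathbf Z^{e,x})/\lambda_n\big).
\]
The pairs $(Z_n^{(e)},D_n^{(e)})$ are independent. So, for $w\ge0$ and $\psi\ge0$,
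\begin{equation}\label{eq:dual}
\E\Big[w(Z_{n+1})\sum_e\pi_e\,\psi(D_n^{(e)})\Big]=\E\big[\cL_nw(Z_n)\,\psi(D_n)\big].
\end{equation}
Define $w_N=1$ and $w_n=\cL_nw_{n+1}$ for $n<N$. By \eqref{eq:dual}, $\E w_n(Z_n)=1$. The tilted law at step $n$ is the one with density $w_n(Z_n)$.

These functions have two monotonicity properties:
\begin{equation}\label{eq:mono}
w_n(x)/x\text{ is nonincreasing};\qquad\text{for the resistance, }xw_n(x)\text{ is nondecreasing}.
\end{equation}
Both follow by backward induction. For the first, $w_n(x)/x$ is the expectation of $\sum_e\partial_eF\cdot w_{n+1}(F/\lambda_n)/F$, and both factors are nonincreasing in $x$. For the second, $xw_n(x)$ is the expectation of $\sum_e(x^2\partial_eF/F^2)\cdot Fw_{n+1}(F/\lambda_n)$. Here the first factor is the derivative of $1/F$ with respect to $1/x$, which is nondecreasing in $x$ by concavity.

\subsection{Bounds for $w_n$}

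In the next four lemmas, constants do not depend on $N$ or $t$, and they depend on $\tau$ only through $A$ and $\kappa$. For the distance, the following lemma takes the place of the second property in \eqref{eq:mono}.

\begin{lemma}\label{lem:rich}
Consider the distance, and suppose that $\E V(Z_n)\le A$ for $n<N$. For each $L>1$ there are $c>0$ and $n_0$ such that, for $n_0\le n\le N$,
\[
\P(c\le Z_n\le1/L)\ge c,\qquad\P(Z_n>L)\ge c .
\]
\end{lemma}

\begin{proof}
Choose $L_0$ with $\P(Z_n\in I_{L_0})\ge1/2$ for $n<N$, and let $1\le k\le n$. Consider the event that all replacements in the first $k$ steps use a network with terminal distance $\ell$, and that $Z_{n-k}^{(e)}\in I_{L_0}$ for all $e\in G_k$. Its probability is bounded below in terms of $k$. On this event $Z_n\in(\ell/\lambda)^kI_{L_0}$. Taking $k$ large gives the first bound. For the second, use $\ell'$ instead of $\ell$.
\end{proof}

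\begin{lemma}\label{lem:upper}
Suppose that $\E V(Z_n)\le A$ for $n<N$. There are $\theta<1$ and $C$ such that
\[
\cL_nV\le\theta V+C\quad(n<N),\qquad\qquad w_n\le CV\quad(n\le N).
\]
\end{lemma}

\begin{proof}
The first bound follows from $\pi_e\le1$, inequality \eqref{eq:power}, and the admissibility of $r_\pm$. It implies that $\cL_nV\le V$ outside some interval $I_L$.

Let $x\in I_L$ and $n<N$. For the resistance, \eqref{eq:mono} gives
\begin{equation}\label{eq:harnack}
w_n(y)\ge w_n(x)\min(x/y,\,y/x)\qquad\text{for all }y>0 .
\end{equation}
Since $\E w_n(Z_n)=1$ and $\E V(Z_n)\le A$, this bounds $w_n(x)$. For the distance, $w_n(y)\ge w_n(x)y/L$ for $y\le1/L$. So Lemma \ref{lem:rich} gives $1\ge w_n(x)c^2/L$ when $n\ge n_0$.

In both cases there is $C_1\ge1$ with $w_n\le C_1$ on $I_L$ for $n_0\le n<N$. For such $n$, the bound $w_{n+1}\le C_1V$ implies $w_n\le C_1\cL_nV\le C_1V$ outside $I_L$, and hence $w_n\le C_1V$ everywhere. Starting from $w_N=1$, this proves the claim for $n\ge n_0$. At most $n_0$ steps remain, and each costs a bounded factor by the first bound.
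\end{proof}

For the rest of the section we assume \eqref{eq:apriori}. Together with Lemma \ref{lem:upper}, it gives
\begin{equation}\label{eq:ui}
\E[w_n(Z_n);\,Z_n\notin I_L]\to0\quad\text{as }L\to\infty,\text{ uniformly in }n,N,t.
\end{equation}

\begin{lemma}\label{lem:lower}
For each $L>1$ there are $c>0$ and $n_0$ such that $w_n\ge c$ on $I_L$ for $n_0\le n\le N$.
\end{lemma}

\begin{proof}
By \eqref{eq:ui}, there is $L_0$ such that each $w_n$ is at least $1/2$ at some point of $I_{L_0}$. For the resistance, we conclude by \eqref{eq:mono}.

For the distance, set $h_n(x)=w_n(x)/x$. By \eqref{eq:mono}, $h_n\ge1/(2L_0)$ on $(0,1/L_0]$. Since $\lambda>1$, it suffices to show that a uniform positive lower bound for $h_n$ on $(0,s]$ implies one on $(0,s\sqrt\lambda\,]$, after increasing $n_0$. This is clear for $h_N(x)=1/x$. For $n<N$ we have
\[
h_n(x)=\lambda^{-1}\,\E\sum_e\partial_eF(\mathbf Z^{e,x})\,h_{n+1}\big(F(\mathbf Z^{e,x})/\lambda\big).
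\]
Fix a possible value of $\Gamma$, a path $\gamma$ in it, and an edge $e\in\gamma$. By Lemma \ref{lem:rich}, with probability bounded below, $\Gamma$ takes this value, the other edges of $\gamma$ have total weight at most $(\lambda-\sqrt\lambda)s$, and each edge outside $\gamma$ has weight more than $\lambda s$. If $x\le s\sqrt\lambda$, then on this event $\gamma$ is the only shortest path. Thus $\partial_eF=1$ and $F/\lambda\le s$, which gives the bound.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}

We have $V(\tau^t)\le3V(\tau)$ and $(\log\tau)^2\le CV(\tau)^\kappa$. So \eqref{eq:apriori} with $n=0$ bounds $\E[V(Z_0)D_0^2]$. By \eqref{eq:dual}, applied to the positive and negative parts, $\E[w_n(Z_n)D_n]$ does not depend on $n$. It equals $\E D_N$, and it is bounded by Lemma \ref{lem:upper} at $n=0$. Put
\[
\bar D_n=D_n-\E D_N,\qquad u_n=\E[V(Z_n)\bar D_n^2],\qquad v_n=\E[w_n(Z_n)\bar D_n^2].
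\]
The variables $\bar D_n$ satisfy the same recursion as $D_n$. Moreover,
\[
\E[w_n(Z_n)\bar D_n]=0,\qquad u_0\le C,\qquad v_n\le Cu_n,\qquad v_N=\Var D_N .
\]
Jensen's inequality, \eqref{eq:dual} and Lemma \ref{lem:upper} give
\begin{equation}\label{eq:u}
u_{n+1}\le\E[\cL_nV(Z_n)\bar D_n^2]\le\theta u_n+C\,\E\bar D_n^2 .
\end{equation}
For $v_n$ we keep the defect in Jensen's inequality. By \eqref{eq:dual},
\begin{equation}\label{eq:v}
v_n-v_{n+1}=\E\Big[w_{n+1}(Z_{n+1})\sum_{\{e,f\}}\pi_e\pi_f\big(\bar D_n^{(e)}-\bar D_n^{(f)}\big)^2\Big],
\end{equation}
where the sum is over unordered pairs of distinct edges of $\Gamma$.

\begin{lemma}\label{lem:poincare}
For each $\varepsilon>0$ there are $C_\varepsilon$ and $n_0$ such that, for $n_0\le n<N$,
\[
\E\bar D_n^2\le\varepsilon u_n+C_\varepsilon(v_n-v_{n+1}).
\]
\end{lemma}

\begin{proof}
Let $(Z,\bar D)$ and $(Z',\bar D')$ be independent copies of $(Z_n,\bar D_n)$. Take $L$ so large that $\P(Z\in I_L)\ge1/2$ and $\beta:=\E[w_n(Z);Z\in I_L]\ge1/2$. We claim that, for $n\ge n_0(L)$,
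\begin{equation}\label{eq:diss}
v_n-v_{n+1}\ge c_L\,\E\big[(\bar D-\bar D')^2;\ Z,Z'\in I_L\big].
\end{equation}

For the resistance, fix a possible value of $\Gamma$ with at least two edges. It has two distinct edges $e,f$ that each touch a terminal. Each of them lies on a path, so by the maximum principle it carries a nonzero current for all positive weights. By compactness, $\pi_e\pi_f\ge c_L$ when all weights lie in $I_L$.

For the distance, fix a possible value of $\Gamma$ and a path $\gamma$ in it that has two distinct edges $e,f$. This is possible because $\ell'>1$. If the weights on $\gamma$ lie in $I_L$ and all other weights exceed $KL$, then $\pi_e,\pi_f\ge1/(KL^2)$.

In both cases, the conditions on $\Gamma$ and on the edges other than $e,f$ are independent of the data at $e$ and $f$. Their probability is bounded below, by Lemma \ref{lem:rich} in the case of the distance. Also, $Z_{n+1}$ then lies in a fixed compact subset of $(0,\infty)$, where $w_{n+1}$ is bounded below by Lemma \ref{lem:lower}. Keeping only the pair $\{e,f\}$ in \eqref{eq:v} proves \eqref{eq:diss}.

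Now let $y=\beta^{-1}\E[w_n(Z)\bar D;Z\in I_L]$. Jensen's inequality, Lemma \ref{lem:upper} and \eqref{eq:diss} give
\[
\E[(\bar D-y)^2;Z\in I_L]\le2\,\E\big[w_n(Z')(\bar D-\bar D')^2;\,Z,Z'\in I_L\big]\le C_L(v_n-v_{n+1}).
\]
Since $\E[w_n(Z)\bar D]=0$, Cauchy--Schwarz gives $y^2\le4\,\E[w_n(Z);Z\notin I_L]\,v_n$. Finally, $\E[\bar D^2;Z\notin I_L]\le u_n/\inf_{x\notin I_L}V(x)$. By \eqref{eq:ui}, the last two bounds are at most $\varepsilon u_n/3$ for large $L$. Combining the three bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Insert Lemma \ref{lem:poincare}, with a small $\varepsilon$, into \eqref{eq:u}. For some $\theta'<1$ and $C'$, and all $n_0\le n<N$,
\[
u_{n+1}+C'v_{n+1}\le\theta'u_n+C'v_n .
\]
Because $v_n\le Cu_n$, the right side is at most $\rho^2(u_n+C'v_n)$ for some $\rho<1$. For $n<n_0$, \eqref{eq:u} gives $u_{n+1}\le Cu_n$. Hence $\Var D_N(t)\le C\rho^{2N}$, uniformly in $t$.

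Let $Y_N^\tau=\log X_N^\tau-\E\log X_N^\tau$, and define $Y_N$ in the same way from $X_N$. By \eqref{eq:integral}, $\|Y_N^\tau-Y_N\|_2\le C\rho^N$. It remains to control the means. By homogeneity,
\[
\E\log X_{N+1}^\tau-\E\log X_N^\tau=\E\log F\big((\exp Y_N^{\tau,(e)})_{e\in\Gamma}\big),
\]
and likewise for $X_N$. Subtracting and using \eqref{eq:lip},
\[
\big|\E\log(X_{N+1}^\tau/X_{N+1})-\E\log(X_N^\tau/X_N)\big|\le K\,\E|Y_N^\tau-Y_N|\le C\rho^N .
\]
So $\E\log(X_N^\tau/X_N)$ converges exponentially fast, and we call its limit $\log c(\tau)$.
\end{proof}

\section{Proof of Theorems \ref{thm:minplus} and \ref{thm:general}}

We now combine Propositions \ref{prop:norm} and \ref{prop:main}.

\begin{proof}[Proof of Theorem \ref{thm:general}]
In case (a) of Proposition \ref{prop:norm}, statement (i) holds with $\lambda=\ell$, and nothing more is claimed. Assume case (b). Give each edge $e$ of $G_N$ the weight $\tau_e=X_1^{(e)}$, so that $X_N^\tau=X_{N+1}$. Since $X_n(t)/X_n\in[1/K,K]$, condition \eqref{eq:apriori} holds with $\kappa=1$. With $\lambda=c(\tau)$, Proposition \ref{prop:main} gives
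\[
\big\|\log(\lambda^{-N-1}X_{N+1})-\log(\lambda^{-N}X_N)\big\|_2\le C\rho^N .
\]
Summing over $N$ proves (i) and (ii). For the distance, this $\lambda$ is necessarily the one in Proposition \ref{prop:norm}.

For (iii), use the normalization $m_n=\lambda^n$. The exponents $r$ and $-r'$ are admissible. For small $\kappa>0$, so are $r_+=r/(1+\kappa)$ and $r_-=-r'/(1+\kappa)$. By Proposition \ref{prop:main} and the Borel--Cantelli lemma, it suffices to verify \eqref{eq:apriori}.

We first do this for weights close to $1$. For $L\ge1$, let $\sigma$ be either $\sigma_+=\max(1,\tau/L)$ or $\sigma_-=\min(1,L\tau)$, and let $X_n(t)$ refer to the weights $\sigma^t$. We claim that if $L$ is large, then
\begin{equation}\label{eq:boot}
\E|\log X_N(t)-\log X_N|\le1\qquad\text{for all }N\ge0\text{ and }t\in[0,1].
\end{equation}
Suppose that this holds at all steps $n<N$. By (ii), $\E|\log(\lambda^{-n}X_n(t))|$ is then bounded for $n<N$. Markov's inequality and Lemma \ref{lem:moments} give $\E V(\lambda^{-n}X_n(t))^{1+\kappa}\le A$ for $n\le N$, where $A$ does not depend on $N$, $t$ or $L$. By \eqref{eq:dual} and Lemma \ref{lem:upper},
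\[
\E|D_N(t)|\le\E\big[w_0(\sigma^t)|\log\sigma|\big]\le C(A)\,\E\big[V(\sigma)|\log\sigma|\big].
\]
The right side does not depend on $N$, and it tends to $0$ as $L\to\infty$ by dominated convergence. Fix $L$ so that it is at most $1$. Then \eqref{eq:integral} gives \eqref{eq:boot} at step $N$, and the claim follows by induction.

The same argument shows that $\sigma_+$ and $\sigma_-$ satisfy \eqref{eq:apriori}. Since $\sigma_-/L\le\tau^t\le L\sigma_+$ for all $t\in[0,1]$, monotonicity and homogeneity give \eqref{eq:apriori} for $\tau$.
\end{proof}

\begin{lemma}\label{lem:Lq}
Assume \eqref{H} and $\lambda>1$. Then $W_*=\sup_N\lambda^{-N}X_N$ has moments of all positive orders. If Theorem \ref{thm:general}(ii) applies, then $\lambda^{-N}X_N\to W$ exponentially fast in every $L^q$, $q<\infty$.
\end{lemma}

\begin{proof}
Since $X_N$ is at least the number of bridges of $G_N$, we have $b\le\lambda$. So every $q>1$ is admissible for $m_n=\lambda^n$. By Lemma \ref{lem:moments}, $Z_N=\lambda^{-N}X_N$ is bounded in every $L^q$. In case (a) of Proposition \ref{prop:norm}, $W_*=W$ and we are done. Otherwise, apply H\"older's inequality and (ii) to the bound
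\[
|Z_N-W|\le\max(Z_N,W)\min(1,|\log Z_N-\log W|).
\]
This gives the exponential rate, and $W_*\le W+\sum_N|Z_N-W|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minplus}]
Here $a=2(1-p)<1$, $b=2p$ and $\ell=1$. Counting bridges shows that $\lambda\ge2p>\ell$. The convergence of $\lambda^{-N}X_N$ thus follows from Theorem \ref{thm:general} and Lemma \ref{lem:Lq}. Passing to the limit in \eqref{eq:minplus}, $\lambda W$ equals $W'+W''$ with probability $p$ and $\min(W',W'')$ otherwise. In particular $W$ is not constant, and
\[
\lambda=2p+(1-p)\frac{\E\min(W',W'')}{\E W}\in(2p,1+p).
\]

Now let $\tau$ be as in the statement. The probability that $X_k^\tau=0$ is the $k$th iterate of $\phi$ at $\P(\tau=0)<1$, so it tends to $0$. Fix $z$ as in Lemma \ref{lem:paths}. Choose $k$ and $\varepsilon$ such that $\sigma=X_k^\tau$ satisfies $\P(\sigma<\varepsilon)\le z^2/4$. Then $X_{N+k}^\tau=X_N^\sigma$ and $\E\sigma^r<\infty$.

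For $\delta>0$, Theorem \ref{thm:general}(iii) applies to $\sigma+\delta$, with a small $r'$. By Lemma \ref{lem:paths} and Borel--Cantelli, almost surely, for all large $N$,
\[
X_N^\sigma\le X_N^{\sigma+\delta}\le(1+2\delta/\varepsilon)X_N^\sigma .
\]
So all limit points of $X_N^\sigma/X_N$ lie between $c(\sigma+\delta)/(1+2\delta/\varepsilon)$ and $c(\sigma+\delta)$. Letting $\delta\downarrow0$ along a sequence shows that $X_N^\sigma/X_N$ converges to a positive constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unique}]
We have just seen that $X_1^W$ has the law of $\lambda W$. Conversely, if $X_1^\tau$ has the law of $\lambda'\tau$, then $\lambda^{-N}X_N^\tau$ has the law of $(\lambda'/\lambda)^N\tau$. By Theorem \ref{thm:minplus} with $r=1$, it converges to $c(\tau)W$. This forces $\lambda'=\lambda$ and identifies the law of $\tau$.
\end{proof}

\section{Proof of Theorem \ref{thm:space}}

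The \emph{cell} of an edge $e$ consists of its endpoints and those of all its descendants. A \emph{ray} is a sequence of edges $e_k\in G_k$, each descending from the previous one.

\subsection{Convergence of the spaces}

The sets $\cV_k$ increase with $k$. For $N\ge k$, the restriction of $d_N$ to $\cV_k$ is the metric of $G_k$ with weights $\lambda^{-N}X_{N-k}^{(e)}$. By Theorem \ref{thm:general}, it converges almost surely to the metric of $G_k$ with weights $\lambda^{-k}W^{(e)}$. These limits define a metric $d$ on $\bigcup_k\cV_k$. Let $\cG$ be the completion.

The mean number of edges of $G_j$ is $M^j$. By Lemma \ref{lem:Lq} and Borel--Cantelli, $\max_{e\in G_j}W_*^{(e)}\le e^{o(j)}$ almost surely. Each vertex of $G_j$ is joined to $\cV_{j-1}$ by at most $K$ edges of one copy of $\Gamma$. So the cell of each edge of $G_k$ has diameter at most
\[
\Delta_k=2K\sum_{j\ge k}\lambda^{-j}\max_{e\in G_j}W_*^{(e)}\le\lambda^{-k+o(k)},
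\]
both for $d$ and for every $d_N$ with $N\ge k$. It follows that $\cG$ is compact and that $\cV_N$ is $\Delta_N$-dense in it. Moreover,
\[
\max_{\cV_N\times\cV_N}|d_N-d|\le\max_{\cV_k\times\cV_k}|d_N-d|+4\Delta_k ,
\]
so the left side tends to $0$.

The number of edges of $G_n$ is a Galton--Watson process with between $1$ and $K$ children and mean $M>1$. Divided by $M^n$, it converges almost surely to some $\xi>0$, with $\E\xi=1$ and $\E\xi^2<\infty$. Define a measure $\nu$ on rays by giving mass $M^{-k}\xi^{(e)}$ to the rays through $e\in G_k$. Each ray converges to a point of $\cG$. Let $\mu$ be the image of $\nu$; it has full support.

The measure $\mu_N$ puts mass $M^{-N}/2$ at both ends of each edge of $G_N$. Grouping the edges by their ancestor in $G_k$ and using $\Delta_k\to0$, we see that $\mu_N\to\mu$ weakly on $\cG$. This proves the Gromov--Hausdorff--Prokhorov convergence.

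\subsection{The dimension}

The closures of the cells of level $k$ cover $\cG$, and there are $O(M^k)$ of them. So the dimension is at most $\log M/\log\lambda$.

For the lower bound, choose the graphs and a ray $(e_k)$ according to the probability measure $\mathbb Q=\P(d\omega)\,\nu_\omega(d\,\mathrm{ray})$, and let $x$ be the limit of the ray. This is the usual size-biased construction \cite{LPP}. Under $\mathbb Q$, the pairs formed by the network replacing $e_k$ and the position of $e_{k+1}$ in it are independent and identically distributed. The graphs growing from $e_k$ have law $\xi\cdot\P$.

Since $X_j\to\infty$, we can fix $j$ such that, with positive probability, $G_j$ has an edge that touches neither terminal. Call $k$ \emph{good} if $e_{k+j}$ shares no endpoint with $e_k$. By the ergodic theorem, the good integers have positive density. In particular, the ratio of two consecutive ones tends to $1$.

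Let $T=\min_{f\in G_j}W^{(f)}$. The variables $\log^+(1/T)$ and $\log^+\xi$ belong to $L^2(\P)$. For the first, use Theorem \ref{thm:general}(ii), or the bound $W\ge1$ in case (a) of Proposition \ref{prop:norm}. Both are therefore integrable under $\xi\cdot\P$. By Borel--Cantelli, $T^{(e_k)}\ge e^{-o(k)}$ and $\xi^{(e_k)}\le e^{o(k)}$, $\mathbb Q$-almost surely.

Let $k$ be good. Contract the cell of $e_{k+j}$ to one point. Contract the endpoints of $e_k$, together with all the other cells of level $k$, to a second point. This can only decrease distances and resistances. The two points are distinct vertices of a graph with at most $K^j$ edges, each of weight at least $\lambda^{-k-j}T^{(e_k)}$. So every ray that avoids $e_k$ ends at distance at least
\[
s_k=K^{-j}\lambda^{-k-j}T^{(e_k)}\ge\lambda^{-k-o(k)}
\]
from $x$. The open ball of radius $s_k$ about $x$ therefore has mass at most $M^{-k}\xi^{(e_k)}\le M^{-k+o(k)}$. We conclude that, almost surely, the lower local dimension of $\mu$ is at least $\log M/\log\lambda$ at $\mu$-almost every point. The mass distribution principle gives the lower bound.

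\subsection{The random walk}

A metric is a \emph{resistance metric} if its restriction to each finite set is the effective resistance of some conductances on that set. A compact resistance metric space with a finite measure of full support carries a canonical Markov process. On a finite set with conductances $c_{xy}$ and measure $\mu$, this process jumps from $x$ to $y$ at rate $c_{xy}/\mu(\{x\})$.

We use the compact case of Croydon's theorem \cite[Theorem 1.2]{Cr}. If a sequence of such spaces converges to another such space in the pointed Gromov--Hausdorff--Prokhorov topology, then all of them embed isometrically in one metric space, in which the processes started at the marked points converge in law for the Skorokhod topology.

We check that $d$ is a resistance metric. Its restriction to a finite subset of $\cG$ is a limit of resistance metrics $R_n$ on that set. The corresponding conductances satisfy $c_{xy}\le1/R_n(x,y)$, so they converge along a subsequence. Effective conductance is continuous in the conductances, so the limiting conductances realize $d$.

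The process on $(\cV_N,d_N,\mu_N)$ is the simple random walk with total jump rate $2(M\lambda)^N$, and Croydon's theorem gives its convergence. Its jumps have size at most $\lambda^{-N}$, so the limit has continuous paths. This completes the proof of Theorem \ref{thm:space}.\qed

\section{Other cases and some questions}\label{sec:other}

\subsection{Heavy initial masses}

The exponent in Theorem \ref{thm:minplus} is sharp. Suppose that $\P(\tau>x)\ge x^{-r}$ for large $x$, where $\lambda^r<2p$, and choose $\lambda_1>\lambda$ with $\lambda_1^r<2p$. On an event of positive probability, $G_N$ has at least a positive multiple of $(2p)^N$ bridges for all $N$. On that event, almost surely, one of them has weight more than $\lambda_1^N$ for all large $N$. Hence $\lambda^{-N}X_N^\tau\to\infty$ there.

\subsection{The $d$-ary tree}

Question (c) of \cite{AC} asks whether the min-plus process on the $d$-ary tree has a transition at $p=1/d$. This process is the distance for the rule that uses $d$ edges in series with probability $p$, and $d$ edges in parallel otherwise. Here
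\[
\phi(u)=pu^d+(1-p)\big(1-(1-u)^d\big),\qquad a=d(1-p),\qquad b=dp .
\]
Let $d\ge3$. Then $\phi$ is first concave and then convex, so it has no fixed point in $(0,1)$ when $a<1$ or $b<1$. Thus \eqref{H} holds for $p<1/d$, where $X_N$ has a finite limit. It also holds for $p>1-1/d$, where $X_N\sim\lambda^NW$ with $\lambda>1$ and $W>0$.

For $1/d<p<1-1/d$, the shortcuts and the bridges are both supercritical. With positive probability $X_N=1$ for all $N$, and with positive probability $X_N$ grows exponentially. So there are two transitions, at $1/d$ and at $1-1/d$. The example also shows that the last condition in \eqref{H} cannot simply be dropped.

\subsection{Questions}

The following problems are left open.
\begin{enumerate}[(a)]
\item Suppose that $\phi$ has an attracting fixed point in $(0,1)$. Does $X_{N+1}/X_N$ still converge almost surely, now to a random variable with finitely many values?
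\item Is $\lambda$ an analytic function of $p\in(1/2,1)$ for the min-plus tree?
\item What are the exact order and the limit law of $\lambda^{-N}X_N-W$?
\item For $p<1/2$, Theorem \ref{thm:general} determines the resistance of the series-parallel graph, but $\lambda<1$ and Theorem \ref{thm:space} does not apply. What is the scaling limit of the random walk in this case?
\end{enumerate}

\end{document}
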